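# Finiteness of higher-order tree languages: a short proof by tabulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that one can decide whether a nondeterministic higher-order recursion scheme, safe or not, generates finitely many finite trees. We restate the question as boundedness of a system of higher-order equations over $(\mathbb N,\max,\times)$. Up to an exponential, multiplication can be replaced by an operation on triples that makes every definable first-order function affine in its one unbounded coordinate. Such functions can be replaced by finite tables of numbers, which lowers the order of the system by one. At order zero the system is a context-free grammar.

## 1. Introduction

### The theorem

Simple types are built from $o$ by $\to$. Their order is given by $\operatorname{ord}(o)=0$ and $\operatorname{ord}(\alpha\to\beta)=\max(1+\operatorname{ord}\alpha,\operatorname{ord}\beta)$. The types of order at most 1 are the types $o^k\to o$ with $k\ge0$ arguments.

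Fix a ranked alphabet containing a binary symbol $\mathsf{br}$. The *$\lambda Y$-terms* are simply typed $\lambda$-terms with two additions:

- terms $a\,M_1\dots M_r:o$, for a symbol $a$ of rank $r$ and terms $M_i:o$;
- constants $Y:(\alpha\to\alpha)\to\alpha$, which *unfold* to $\lambda f.\,f\,(Yf)$.

A closed term $P:o$ has a Böhm tree $BT(P)$. If $P$ reduces to $a\,P_1\dots P_r$, this tree has root $a$ and subtrees $BT(P_i)$. If there is no such reduction, it is the infinite tree labelled entirely by $\mathsf{br}$. The language $\mathcal L(P)$ consists of the finite $\mathsf{br}$-free trees obtained from $BT(P)$ by finitely often replacing a subtree $\mathsf{br}\,t_1\,t_2$ with $t_1$ or $t_2$. These are the languages of nondeterministic higher-order recursion schemes.

We prove the main theorem of Parys [9].

**Theorem.** *Given a closed $\lambda Y$-term $P$ of type $o$, one can decide whether $\mathcal L(P)$ is finite.*

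### Previous proofs

Hague, Kochems and Ong [8] solved the more general diagonal problem for safe schemes. For arbitrary schemes I know of two routes to the theorem.

1. **Two grammar transformations.** Clemente, Parys, Salvati and Walukiewicz [6] solve the diagonal problem by alternating two steps. The first extracts paths from the generated trees. It uses closure of schemes under linear tree transductions, which they derive from the logical reflection theorem [5]. The second lowers the order by a type-directed transformation. For finiteness, the second step can instead be the word-to-tree translation of Asada and Kobayashi [1], or its simpler successor [2].

2. **Intersection types.** Parys [9] simulates all rounds of this procedure in one type system, with flags and markers of every order. The full proof has more than thirty lemmas. An extension [10] gives the optimal complexity for the diagonal problem. Barozzini, Parys and Wróblewski [4] study a simpler type system, but prove it complete only for safe schemes.

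Parys [11] also gives a simple order reduction that preserves nonemptiness. It does not address finiteness.

### What is new

The contribution is the proof. It follows the plan of [6, 8], which is to pass to one path and then lower the order, but it replaces the arguments for both steps by calculations.

- Passing to a path becomes a reinterpretation of two arithmetic operations (Lemma 3). No grammar of paths is built, so neither reflection nor closure under transductions is needed.
- Lowering the order rests on one identity about first-order expressions (Lemma 4). One structural induction lifts it to all types (Lemma 5). This replaces the operational simulation arguments of [2, 11] and the soundness and completeness proofs of [6, 9].

There are no intersection types, and no safety or homogeneity assumptions. The only external results used are these:

- The simply typed $\lambda$-calculus is strongly normalising and confluent [7].
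- It is decidable whether a context-free grammar generates a finite language [3].

Several ideas are borrowed. The comparison of size with depth in Lemma 3 is the path argument of [6, 8]. Tabulating first-order functions on Boolean inputs comes from [11]. Passing two versions of every argument is adapted from [2]. Formula (1) is modelled on the product rule for dual numbers, and Lemma 5 uses the standard method of logical relations [12].

## 2. From trees to numbers

*Numerical terms* are simply typed $\lambda$-terms with constants $0,1,2:o$ and with operations $M\vee N$ and $M\cdot N$ on terms of type $o$. They contain no $Y$. We interpret $o$ as $\mathbb N=\{0,1,\dots\}$, arrow types as full function spaces, $\vee$ as maximum, and $\cdot$ as multiplication. The value of $M$ under a valuation $\rho$ is written $[\![M]\!]\rho$. It is invariant under $\beta$-reduction.

An *expression* is a term built from constants and variables of type $o$ using only $\vee$ and $\cdot$. If a term has type $o$ and all its free variables have type $o$, then its $\beta$-normal form is an expression.

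A *system* consists of finitely many typed *unknowns*, including a *start unknown* $S:o$, and one equation $X=R_X$ for each unknown $X$. Here $R_X$ is a numerical term of the same type as $X$, whose free variables are unknowns. The *order* of the system is the largest order of an unknown. Its *approximants* are the closed terms

$$X_0=\lambda \vec x.\,0,\qquad X_{n+1}=R_X\text{ with every unknown }Z\text{ replaced by }Z_n .$$

The system is *bounded* if the sequence of numbers $[\![S_n]\!]$ is bounded. Throughout, $\max\emptyset=0$.

**Lemma 1.** *From $P$ one can compute a system that is bounded if and only if $\mathcal L(P)$ is finite.*

*Proof.* For a $\lambda Y$-term $M$, obtain $M'$ by replacing each $\mathsf{br}\,M_1M_2$ with $M_1\vee M_2$ and each other $a\,M_1\dots M_r$ with $2\cdot M_1\cdots M_r$. Regard the finitely many constants $Y$ of $P$ as unknowns, and take the system

$$S=P',\qquad Y=\lambda f.\,f\,(Yf).$$

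Put $Y^{(0)}=Y$ and $Y^{(n+1)}=\lambda f.\,f\,(Y^{(n)}f)$. Let $P^{(n)}$ be $P$ with every $Y$ replaced by $Y^{(n)}$. Let $Q_n$ be its $\beta$-normal form, with no further unfolding. Then $Q_n$ is a finite tree of symbols, some of whose leaves may be terms headed by $Y$. Let $L_n$ be the set of trees obtained from $Q_n$ by resolving the choices $\mathsf{br}$ so that no such leaf remains.

We have $\mathcal L(P)=\bigcup_n L_n$. Indeed, $L_n\subseteq\mathcal L(P)$ because $P$ reduces to $Q_n$. Conversely, a tree in $\mathcal L(P)$ comes from a finite prefix of $BT(P)$ produced by finitely many $\beta$-steps and, say, $n$ unfoldings. The same $\beta$-steps can be performed in $P^{(n)}$, where the unfoldings have been made in advance. By confluence, that prefix is also a prefix of $Q_n$.

The term $S_{n+1}$ is $(P^{(n)})'$ with every remaining $Y$ replaced by $\lambda\vec x.\,0$. Its value is therefore that of $Q_n'$ with the $Y$-headed leaves read as $0$. Induction on $Q_n$ gives

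$$[\![S_{n+1}]\!]=\max\{2^{|t|}:t\in L_n\},$$

where $|t|$ is the number of nodes of $t$. Since $P$ contains finitely many symbols, $\mathcal L(P)$ is finite exactly when its trees have bounded size. ∎

**Lemma 2.** *Boundedness is decidable for systems of order 0.*

*Proof.* Normalise each $R_X$ to an expression, and distribute to write it as a maximum of products. Delete the products containing a factor $0$, and omit all factors $1$. Read each remaining product as a production for $X$ in a context-free grammar whose only terminal letter is $2$.

By induction on $n$, the number $[\![X_n]\!]$ is the maximum of $2^{|w|}$ over the words $w$ having a derivation tree from $X$ with at most $n$ nonterminals on each branch. So the system is bounded exactly when the grammar generates a finite language from $S$. ∎

It remains to lower the order of a system while preserving boundedness and unboundedness.

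## 3. Making multiplication linear

Let $\mathbb A=\{0,1\}\times\{0,1\}\times\mathbb N$. Define $\vee$ on $\mathbb A$ coordinatewise, and put

$$(e,p,d)\odot(e',p',d')=\bigl(\,ee',\ \ pe'\vee ep',\ \ d\,(e'\vee2p')\vee(e\vee2p)\,d'\,\bigr).\tag{1}$$

Both operations are monotone. Informally, $e$ records that a number is at least 1, and $p$ that it is at least 2. The coordinate $d$ follows one path through an expression and doubles whenever the factor off the path is at least 2.

An *$\mathbb A$-term* is like a numerical term, except that its constants are arbitrary elements of $\mathbb A$. We regard numerical terms as $\mathbb A$-terms through

$$0\mapsto(0,0,0),\qquad1\mapsto(1,0,0),\qquad2\mapsto(1,1,1).$$

For a closed $\mathbb A$-term $M$, write $\langle M\rangle$ for its value when $o$ is interpreted as $\mathbb A$ and $\cdot$ as $\odot$. This value is also invariant under $\beta$-reduction.

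**Lemma 3.** *Let $M:o$ be a closed numerical term, with $[\![M]\!]=n$ and $\langle M\rangle=(e,p,d)$. Then $e=1$ iff $n\ge1$, and $p=1$ iff $n\ge2$, and*

$$2d\le n\le2^d .$$

*Proof.* We may assume that $M$ is an expression, and use induction. The claim holds for the constants. For $n\le 1$ it says that the triple is $(n,0,0)$.

The triple $(0,0,0)$ is neutral for $\vee$ and absorbing for $\odot$. The triple $(1,0,0)$ is neutral for $\odot$ and lies below every $(1,1,d)$. This settles the induction step when an operand has value at most 1.

Otherwise the operands have values $n,n'\ge2$ and triples $(1,1,d)$ and $(1,1,d')$. Put $D=\max(d,d')$. The operation $\vee$ gives $(1,1,D)$, and $2D\le\max(n,n')\le2^D$. The operation $\odot$ gives $(1,1,2D)$, and

$$4D\le2\max(n,n')\le nn'\le2^{d+d'}\le2^{2D}.\qquad∎$$

Define *erasure* by $(e,p,d)^\circ=(e,p,0)$. For an $\mathbb A$-term $M$, let $M^\circ$ be the result of erasing all its constants. Sequences of triples are erased entrywise.

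Let $B=\{0,1\}^3\subseteq\mathbb A$. For a closed $\mathbb A$-term $M:o^k\to o$, its *table* $\operatorname{tab}M$ is the restriction of $\langle M\rangle$ to $B^k$. It consists of $3\cdot8^k$ natural numbers. For $k=0$ it is just $\langle M\rangle$.

For $T,U:B^{k+1}\to\mathbb N^3$ and a triple $(e,p,d)$, define a new table, indexed by $\vec t\in B^k$:

$$\operatorname{app}\bigl(T,U,(e,p,d)\bigr)(\vec t\,)=\bigvee_{i,j\in\{0,1\}}e^ip^j\Bigl[\,T\bigl((i,j,0),\vec t\,\bigr)\vee\bigl(0,\,0,\ d\cdot U((i,j,1),\vec t^{\,\circ})_3\bigr)\Bigr].\tag{2}$$

Here $e^0=p^0=1$, a number multiplies a triple coordinatewise, and the subscript 3 selects the third coordinate.

**Lemma 4.** *For closed $\mathbb A$-terms $M:o^{k+1}\to o$ and $N:o$,*

$$\operatorname{tab}(MN)=\operatorname{app}\bigl(\operatorname{tab}M,\ \operatorname{tab}(M^\circ),\ \langle N\rangle\bigr).$$

*Proof.* Take any expression and fix the first two coordinates of the values at its leaves. By induction using (1), the first two coordinates of its value are then fixed, and the third has the form $\bigvee_\ell w_\ell d_\ell$. Here $d_\ell$ is the third coordinate at leaf $\ell$, and the coefficients $w_\ell\in\mathbb N$ do not depend on the third coordinate of any leaf.

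Now fix $\vec t\in B^k$. Let $E$ be the normal form of $M\,x\,\vec t$, where $x:o$ is a variable. Then $E$ is an expression, and $E^\circ$ is the normal form of $M^\circ x\,\vec t^{\,\circ}$. Write $E(u)$ and $E^\circ(u)$ for their values at $x=u$.

Fix $i,j\in\{0,1\}$, and separate the constant leaves of $E$ from the leaves $x$. By the first paragraph, there are numbers $c,w$ such that for all $d$

$$E(i,j,d)_3=c\vee wd,\qquad E^\circ(i,j,d)_3=wd.$$

The first two coordinates do not depend on $d$. Hence

$$E(i,j,d)=E(i,j,0)\vee\bigl(0,0,d\cdot E^\circ(i,j,1)_3\bigr).$$

This is the square bracket in (2) for $T=\operatorname{tab}M$ and $U=\operatorname{tab}(M^\circ)$. With $\langle N\rangle=(e,p,d)$, the right side of (2) is therefore $\bigvee_{i\le e,\,j\le p}E(i,j,d)$. By monotonicity this equals $E(e,p,d)=\operatorname{tab}(MN)(\vec t\,)$. ∎

The erased term is needed because the table of $M$ shows only $c$ and $c\vee w$, so a large $c$ hides $w$. For this reason, the translation below passes every argument together with its erased version.

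## 4. Lowering the order

### The translation

We use nonempty tuples of types and terms as abbreviations:

$$\begin{aligned}
(\alpha_1,\dots,\alpha_r)\to(\beta_j)_j&=(\alpha_1\to\dots\to\alpha_r\to\beta_j)_j,\\
\lambda(x_1,\dots,x_r).(M_j)_j&=(\lambda x_1\dots x_r.M_j)_j,\\
(M_j)_j\,(N_1,\dots,N_r)&=(M_jN_1\dots N_r)_j .
\end{aligned}$$

Likewise, a tuple of curried functions is identified with a function from tuples to tuples. An equation between tuples is a list of equations. The order of a tuple is the largest order of a component.

For each type $\alpha$, define a tuple of types $\alpha^*$:

- $(o^k\to o)^*$ consists of $3\cdot8^k$ copies of $o$, viewed as a table of triples indexed by $B^k$;
- $(\beta\to\gamma)^*=\beta^*\to\beta^*\to\gamma^*$ if $\beta\to\gamma$ has order at least 2.

Induction on $\alpha$ gives

$$\operatorname{ord}\alpha^*=\max(\operatorname{ord}\alpha-1,\,0).\tag{3}$$

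For each variable $x:\alpha$, take two tuples of fresh variables $x^+,x^-:\alpha^*$. Let $M:\alpha$ be a numerical term without the constant $2$. We define tuples of numerical terms $M^+,M^-:\alpha^*$. In every case,

$$M^-\text{ is }M^+\text{ with every free }x^+\text{ replaced by }x^-.$$

For a variable $x$, the translation $x^+$ is the tuple just chosen. For constants and operations, put

$$0^+=(0,0,0),\quad1^+=(1,0,0),\quad(M\vee N)^+=M^+\vee N^+,\quad(M\cdot N)^+=M^+\odot N^+ .$$

Abstraction and application depend on the order of the function being formed or applied:

$$\begin{array}{lll}
\text{order}\ge2:&(\lambda x.M)^+=\lambda x^+.\lambda x^-.M^+,&(MN)^+=M^+N^+N^-;\\[3pt]
\text{order }1:&(\lambda x.M)^+(t,\vec t\,)=M^+(\vec t\,)[t/x^+,\,t^\circ/x^-],&(MN)^+=\operatorname{app}(M^+,M^-,N^+).
\end{array}$$

In the last line, $M^+(\vec t\,)$ is the entry of the table $M^+$ at index $\vec t$, and $t\in B$ is substituted as a triple of constants $0$ and $1$.

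These clauses do produce numerical terms: every coordinate of (1) and (2) is built from the input coordinates and $0,1,2$ by maximum and ordinary multiplication.

### Correctness

Define a relation $M\sim u$ between closed $\mathbb A$-terms $M:\alpha$ and numerical values $u$ of type $\alpha^*$, by induction on $\alpha$:

- If $\operatorname{ord}\alpha\le1$, then $M\sim u$ means $u=\operatorname{tab}M$.
- Otherwise, $M\sim u$ means that $MN\sim u\,v\,w$ whenever $N\sim v$ and $N^\circ\sim w$.

Two facts follow directly by induction on $\alpha$. The relation is invariant under $\beta$-conversion of $M$. Also, $\lambda\vec x.\,0$ is related to the value all of whose components are identically zero.

Let $\theta$ be a substitution of closed $\mathbb A$-terms for variables, and let $\rho$ be a numerical valuation. Say that they *match* if, for every $x$ in the domain of $\theta$,

$$\theta(x)\sim\rho(x^+)\qquad\text{and}\qquad\theta(x)^\circ\sim\rho(x^-).$$

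**Lemma 5.** *Let $M$ be a numerical term without the constant $2$. If $\theta$ is defined on its free variables and matches $\rho$, then*

$$M\theta\sim[\![M^+]\!]\rho\qquad\text{and}\qquad(M\theta)^\circ\sim[\![M^-]\!]\rho .$$

*Proof.* For a given $M$, the first assertion, taken for all matching pairs, implies the second. To see this, put $\theta'(x)=\theta(x)^\circ$ and $\rho'(x^+)=\rho'(x^-)=\rho(x^-)$. These match because erasure is idempotent. We have $M\theta'=(M\theta)^\circ$ because erasure fixes the triples for $0$ and $1$. Finally, $[\![M^+]\!]\rho'=[\![M^-]\!]\rho$ by the definition of $M^-$.

We prove the first assertion by induction on the term, using both assertions for its subterms.

*Variables, constants and operations.* For variables this is the hypothesis. At type $o$, the relation $N\sim v$ says that $v=\langle N\rangle$. The clauses for $0$, $1$, $\vee$ and $\cdot$ compute exactly this value.

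*Application $MN$.* If $M$ has order 1, use the induction hypothesis and Lemma 4. If $M$ has order at least 2, use the induction hypothesis and the definition of $\sim$.

*Abstraction $\lambda x.M$.* Suppose that $N\sim v$ and $N^\circ\sim w$. Then $\theta[x\mapsto N]$ matches $\rho[x^+\mapsto v,\,x^-\mapsto w]$. The induction hypothesis and $\beta$-invariance give

$$\bigl((\lambda x.M)\theta\bigr)\,N\ \sim\ [\![M^+]\!]\,\rho[x^+\mapsto v,\ x^-\mapsto w].\tag{4}$$

If the abstraction has order at least 2, the right side is $([\![(\lambda x.M)^+]\!]\rho)\,v\,w$, as required.

If it has order 1, then for each $t\in B$ take $N$ to be the constant $t$, with $v=t$ and $w=t^\circ$. Now (4) says that the tables $\operatorname{tab}((\lambda x.M)\theta)$ and $[\![(\lambda x.M)^+]\!]\rho$ agree at every index $(t,\vec t\,)$. ∎

**Proposition 6.** *From a system of order $m\ge1$ one can compute a system of order $m-1$ that is bounded if and only if the given system is bounded.*

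*Proof.* Write each equation as $X=K_X[2/z]$, where $z:o$ is a fresh variable and $K_X$ does not contain $2$. The new system has the equations

$$X^+=K_X^+,\qquad X^-=K_X^-,$$

with $z^+$ replaced by $(1,1,1)$ and $z^-$ by $(1,1,0)$. Its start unknown is the third component of $S^+$. By (3), its order is $m-1$.

Let $\theta_n$ send each old unknown $X$ to $X_n$, and send $z$ to $2$, all regarded as $\mathbb A$-terms. Let $\rho_n$ send each new unknown to the value of its $n$-th approximant, with $\rho_n(z^+)=(1,1,1)$ and $\rho_n(z^-)=(1,1,0)$.

We claim that $\theta_n$ matches $\rho_n$ for every $n$. The condition for $z$ always holds. The conditions for the unknowns hold for $n=0$, because all approximants are then zero. They pass from $n$ to $n+1$ by Lemma 5, since

$$X_{n+1}=K_X\theta_n\qquad\text{and}\qquad\rho_{n+1}(X^\pm)=[\![K_X^\pm]\!]\rho_n .$$

In particular, $\rho_n(S^+)=\langle S_n\rangle$. The third coordinate $d_n$ of this triple is the value of the $n$-th approximant of the new start unknown. Lemma 3 gives

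$$2d_n\le[\![S_n]\!]\le2^{d_n}.$$

So one sequence is bounded exactly when the other is. ∎

**Proof of the Theorem.** Build the system of Lemma 1. Apply Proposition 6 until the order is 0. Then decide boundedness by Lemma 2. ∎

**Remark.** In Lemma 1 one may give the factor $2$ to one chosen letter and the factor $1$ to all others. The same proof then decides whether that letter occurs unboundedly often in the trees of $\mathcal L(P)$. The diagonal problem for several letters at once [6, 10] is not treated here.
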